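\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tf}{T^{flat}}
\newcommand{\mess}{\mu_{\mathrm{ess}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\title{Low-energy spectrum of Toeplitz operators:\\ zeros of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deleporte described the bottom of the spectrum of a Toeplitz operator
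in terms of the Hessian of its symbol at the minimal points. We treat
every smooth nonnegative symbol whose zeros have finite order, with no
assumption on the zero set. If $2m$ is the largest order, then the
spectrum at scale $N^{-m}$ and the points selected by the
eigenfunctions are governed by a family of polynomial symbols on the
Bargmann space. Each rescaled eigenvalue converges if the symbol is
real-analytic; for smooth symbols one may have to pass to a
subsequence. We also find the optimal rates of decay away from the
selected points: $\exp(-c\sqrt N)$ in general, and
$\exp(-A\sqrt{N\log N})$ for every $A$ in the case of wells.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

When a classical energy is minimal at several points, the quantum
ground state may concentrate on only some of them. Helffer and
Sj\"ostrand \cite{HS} analysed this quantum selection for
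Schr\"odinger operators. Deleporte \cite{D1} established it for a
Toeplitz operator $T_N(h)$ on a compact K\"ahler manifold under the
\emph{wells condition}: $\min h=0$ and all zeros of $h$ are
non-degenerate. The Hessian at a zero $P$ then defines a number
$\mu(P)$, the Melin value. The first eigenvalue is equivalent to
$N^{-1}\min\mu$, and the ground state is $O(N^{-\infty})$ away from the
points where $\mu$ is minimal. The next eigenvalues are given up to
$O(N^{-2})$, and to all orders for non-resonant symbols. Kordyukov
\cite{Ko} extended the eigenvalue asymptotics to symplectic manifolds.

In \cite{D2}, Deleporte showed that the Melin value still governs
selection for very general zero sets, including those of analytic
symbols. However, the Melin value vanishes at every zero of order
larger than two. As soon as there is one such zero, it gives neither
the size of the first eigenvalue nor a way to compare these zeros.
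Other work in this direction includes Nicola's estimates, up to
multiplicative constants, for the bottom of the spectrum of anti-Wick
operators on $\R^{2n}$ \cite{Ni}, the bounds and examples of Drewitz,
Liu and Marinescu \cite{DLM2}, and Finski's study of exponentially small
eigenvalues \cite{Fi}. Degenerate wells of Schr\"odinger operators
are treated in \cite{MR}.

A second question is the rate of concentration. In the classically
forbidden region, eigenfunctions are $O(e^{-c\sqrt N})$ for smooth, or
even Lipschitz, symbols \cite{Ko,D3}. They are $O(e^{-cN})$ when the
symbol and the metric are analytic \cite{D4}.

In this article we give a selection criterion and eigenvalue
asymptotics for zeros of any finite order (Theorems A and B). We then
determine the optimal rates of decay for smooth symbols (Theorem C).

\subsection{K\"ahler quantization}

Let $M$ be a compact connected K\"ahler manifold of complex dimension
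$n$, with a smooth metric and a prequantum line bundle $L$. Our
normalization is the following: around each point there are
holomorphic coordinates, isometric at that point, and a holomorphic
frame of $L$ with squared norm $\exp(-|z|^2+O(|z|^3))$.

\begin{defn}
The Szeg\H{o} projector $S_N$ is the orthogonal projector from
$L^2(M,L^{\otimes N})$ onto the space $H_N$ of holomorphic sections. The
Toeplitz operator with symbol $h\in C^\infty(M,\R)$ is
$T_N(h)=S_NhS_N$, acting on $H_N$. Its eigenvalues, repeated with
multiplicity, are $\lambda_1(N)\le\lambda_2(N)\le\cdots$.
\end{defn}

The flat model is the Bargmann space
\[\cB=L^2(\C^n)\cap\{fe^{-|z|^2/2},\ f\text{ entire}\}.\]
If $p$ is a nonnegative polynomial on $\C^n=\R^{2n}$, we let $\Tf(p)$ be
the self-adjoint operator on $\cB$ associated with the closed form
$\int p|u|^2$, taken on its maximal domain. Its spectrum is invariant
under unitary changes of variables, so it is also defined when $p$ is a
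polynomial on a tangent space $T_xM$.

\subsection{Main results}

Let $h\in C^\infty(M,\R)$ with $\min h=0$, and fix an integer $m\ge1$.
Let $Z$ be the set of points where $h$ vanishes to order at least
$2m$; we suppose $Z\neq\emptyset$. For $P\in Z$, let $h_P$ be the term
of degree $2m$ in the Taylor expansion of $h$ at $P$.

It turns out that $h_P$ does not determine the energy of $P$. One must
also take into account the points which approach $P$ as $N$ grows. Let
$\mathcal P\to M$ be the bundle of real polynomials of degree at most
$2m$ on the tangent spaces. Let $p_{x,N}\in\mathcal P_x$ be the Taylor
polynomial of order $2m$, at the origin, of
\[T_xM\ni z\mapsto N^mh\big(\exp_x(z/\sqrt N)\big).\]

\begin{defn}
An infinite set $I\subset\N$ is \emph{admissible} when every cluster
point in $\mathcal P$ of a sequence $(p_{x_N,N})_{N\in I}$ is also the
limit of a sequence of this form. These limits are the \emph{limit
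symbols}. They form a closed set $\cL\subset\mathcal P$, whose fibre over
$P$ is denoted by $\cL_P$.
\end{defn}

Every infinite subset of $\N$ contains an admissible set. Limit
symbols are nonnegative, and $\cL_P\neq\emptyset$ exactly when $P\in Z$
(Subsection \ref{ss:limit}). Given an admissible set, we define for
$P\in Z$ and $E\geq 0$
\[\Sigma(P)=\bigcup_{p\in\cL_P}\Sp\Tf(p),\qquad
\mu(P)=\inf\Sigma(P),\qquad Z_E=\{P\in Z,\ E\in\Sigma(P)\}.\]
For $m=1$, $\mu(P)$ is the Melin value of \cite{D1,D2}.

A sequence $(u_N)$ of normalized sections is said to be $O(\epsilon_N)$
\emph{away from} $Y\subset M$ when
$\|u_N\|_{L^2(M\setminus U)}=O(\epsilon_N)$ for every neighbourhood $U$
of $Y$. The constants, including $c>0$ below, may depend on $U$.

\begin{theorem}
Suppose that all zeros of $h$ have finite order, and let $2m$ be the
largest order. Let $I$ be admissible. Then $\mu$ reaches a minimum
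$\mu_{\min}>0$ on $Z$ and, as $N\to+\infty$ in $I$,
\[\lambda_1(N)=N^{-m}(\mu_{\min}+o(1)).\]
Any sequence of normalized ground states is $O(e^{-c\sqrt N})$ away
from the set $\{P\in Z,\ \mu(P)=\mu_{\min}\}$.

If $h$ is real-analytic, then $I=\N$ is admissible, and the term
$o(1)$ is $O(N^{-\epsilon})$ for some $\epsilon>0$.
\end{theorem}

In particular, for all large $N$, $N^m\lambda_1(N)$ lies between two
positive constants. It need not converge. In the Appendix we give a
smooth symbol with a single zero, of order four, for which
\begin{equation}\label{eq:osc}
N^2\lambda_1(N)=\frac1{16}\Big(3-\frac1{3+\cos\sqrt{\log N}}\Big)+o(1).
\end{equation}
We also show there that no jet of fixed order determines $\mu(P)$, even
for analytic germs.

If $h$ has zeros of infinite order, then $\lambda_1(N)=O(N^{-\infty})$
and the ground states are $O(e^{-c\sqrt N})$ away from these zeros
(Remark \ref{rem:flat}). We do not obtain an equivalent of
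$\lambda_1(N)$ in that case.

To describe the other eigenvalues we single out a class of zeros.

\begin{defn}
A point $P\in Z$ is a \emph{generalized well} when $\partial_ah_P\neq0$
for every nonzero $a\in T_PM$, that is, when $h_P$ is not constant along
any direction.
\end{defn}

For $m=1$ these are the non-degenerate minima. For $m\ge2$ they need not
be isolated zeros of $h$, as the example $x^2y^2$ on $\C$ shows. Let
$\mess\in[0,+\infty]$ be the infimum of $\mu$ over the points of $Z$
which are not generalized wells. List, with multiplicity, the
eigenvalues smaller than $\mess$ of all the operators $\Tf(h_P)$, where
$P$ is a generalized well. We will see that only finitely many of them
lie below any $E<\mess$. Let $b_k$ be the $k$-th smallest, and let
$b_k=\mess$ if there are fewer than $k$.

\begin{theorem}
Let $m\geq 1$ be such that $Z\neq\emptyset$, and let $N\to+\infty$ in an
admissible set $I$.
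\begin{enumerate}
\item Let $E_0>0$, and consider the two sets $N^m\Sp T_N(h)$ and
$\bigcup_{P\in Z}\Sigma(P)$. The points of either set which lie in
$[0,E_0]$ are uniformly at distance $o(1)$ from the other set. If $h$
is real-analytic, this distance is $O(N^{-\epsilon})$ for some
$\epsilon>0$.
\item Let $u_N$ be normalized eigenfunctions with eigenvalues
$N^{-m}(E+o(1))$. Then $(u_N)$ is $O(e^{-c\sqrt N})$ away from $Z_E$.
If $Z_E$ consists of generalized wells, then
$\|e^{c\sqrt N\dist(\cdot,Z_E)}u_N\|=O(1)$ for some $c>0$.
\item If $b_k<\mess$, there is a complete asymptotic expansion
\[\lambda_k(N)\sim N^{-m}\Big(b_k+\sum_{j\ge1}b_{k,j}N^{-j/2}\Big).\]
The terms with $j$ odd vanish if the value $b_k$ is listed only once.
\item If $I=\N$ (as one can take for real-analytic $h$), or if $m=1$,
then $N^m\lambda_k(N)\to b_k$ for every $k$.
\end{enumerate}
\end{theorem}

If $Z$ consists of generalized wells, then $\N$ is admissible and
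$\mess=+\infty$. Every $\lambda_k(N)$ then has a complete expansion,
without any non-resonance condition. This covers the setting of
\cite{D1}.

The last theorem improves the decay across the forbidden region, and
shows that neither of our two rates can be improved.

\begin{theorem}\leavevmode
\begin{enumerate}
\item In part 2 of Theorem B, for every $A>0$, the sequence $(u_N)$ is
$O(e^{-A\sqrt{N\log N}})$ away from the union of the connected
components of $\{h=0\}$ which meet $Z_E$. In particular, under the
wells condition, ground states decay at this rate away from the wells
where $\mu$ is minimal.
\item For every sequence $A_N\to+\infty$, there is a smooth symbol
$h\ge0$ on the round sphere, with a single zero, which is
non-degenerate, such that the following holds. For $N$ large, the norm
of the ground state on the hemisphere opposite to the zero is at least
$e^{-A_N\sqrt{N\log N}}$.
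\item For $h=x_3^2(2-x_1)$ on the round sphere, $\mu$ is minimal only at
$(1,0,0)$. For every open set $U$ which meets the equator $\{x_3=0\}$,
there is $C$ such that the ground states satisfy
$\|u_N\|_{L^2(U)}\ge e^{-C\sqrt N}$ for $N$ large.
\end{enumerate}
\end{theorem}

\subsection{Methods}

As in \cite{D1}, we compare $S_N$ with the Bargmann projector at scale
$N^{-1/2}$. The difficulty is that $N^mh$ is unbounded as $N$ grows and
satisfies no ellipticity condition, so the errors due to cut-offs are
not obviously small. We measure them with a weight $w$, the local
supremum of $1+N^mh$. An uncertainty principle (Proposition
\ref{prop:unc}) shows that $w$ and $1+N^mh$ define equivalent norms on
holomorphic sections. The errors are then small relative to the energy.

Several ideas are borrowed. Sets of limit polynomials go back to
Helffer and Nourrigat \cite{HN}, and were used for magnetic
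Schr\"odinger operators by Helffer and Mohamed \cite{HM}. Proposition
\ref{prop:unc} is in the spirit of the Fefferman--Phong principle;
compare \cite{Ni}. The localization of approximate eigenfunctions
follows Last and Simon \cite{LaS}, and the nested cut-offs in Proposition
\ref{prop:closed} come from Lindner and Seidel \cite{LiS}. The formal
perturbation theory of a multiple eigenvalue is classical
\cite{Ka,HS,Si}. The scale $\sqrt{N\log N}$ was discovered by Christ
\cite{Ch} for the kernel of $S_N$. We pass from the kernel to
eigenfunctions by interpolating between his bound and the symbolic
calculus.

\subsection{Outline}

Section 2 states the known results on $S_N$ that we use. In Section 3
we study limit symbols and prove the weighted estimates. Sections 4, 5
and 6 contain the proofs of Theorems A, B and C. The Appendix computes
$\mu$ on examples.

\section{The Szeg\H{o} projector}

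\subsection{The Bargmann space}

The orthogonal projector $\Pi$ from $L^2(\C^n)$ onto $\cB$ has kernel
\[\Pi(z,z')=\pi^{-n}\exp\big(z\cdot\overline{z'}-\tfrac12|z|^2-\tfrac12|z'|^2\big),\]
whose modulus is $\pi^{-n}e^{-|z-z'|^2/2}$. The unitary operators
$u\mapsto e^{-i\Im(z\cdot\bar a)}u(z+a)$ commute with $\Pi$. Hence
translating $p$ replaces $\Tf(p)$ by a unitarily equivalent operator.

\subsection{Semiclassical asymptotics}\label{ss:asym}

Let $M_N$ be the manifold $M$ with its metric multiplied by $N$. Its
distance is $d=\sqrt N\dist$. Unless otherwise stated, balls, integrals
and Schwartz kernels refer to $M_N$. Uniformly in $N$, a ball of radius
$R$ has volume at most $CR^{2n}$, and at least $cR^{2n}$ if
$R\le\sqrt N$.

\begin{prop}[\cite{Ch}; \cite{HX}, Theorem 1.1]\label{prop:christ}
There are $C,c>0$ and a sequence $f(N)\to+\infty$ such that, for all
$x,y\in M_N$, with $d=d(x,y)$,
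\[|S_N(x,y)|\le C\exp\big(-c\,d\,\min(d,f(N)\sqrt{\log N})\big).\]
In particular, for $N$ large, $|S_N(x,y)|\le Ce^{-cd(x,y)}$.
\end{prop}

By \emph{normal coordinates} at $x$ we mean the following data. We
choose a unitary identification $T_xM\simeq\C^n$, use the chart
$z\mapsto\exp_x(z/\sqrt N)$, trivialize $L^{\otimes N}$ by radial parallel
transport, and multiply by the square root of the volume density. For
some fixed $r>0$, this identifies isometrically the $L^2$ sections over
$B(x,r\sqrt N)$ with the $L^2$ functions on $B(0,r\sqrt N)\subset\C^n$.

\begin{prop}[\cite{DLM}; \cite{MM}, Theorem 4.2.1; see also \cite{D1},
Section 2.2]\label{prop:dlm}
There are kernels $\Pi_j$, where $\Pi_0=\Pi$ and $\Pi_j/\Pi$ is a
polynomial with the parity of $j$, such that the following holds. For
every $K$ there are $C,c>0$ such that, uniformly in $x$ and in
$|z|,|z'|\le r\sqrt N$, in normal coordinates at $x$,
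\[\Big|S_N(z,z')-\sum_{j=0}^KN^{-\frac j2}\Pi_j(z,z')\Big|
\le CN^{-\frac{K+1}2}(1+|z|+|z'|)^Ce^{-c|z-z'|}+O(N^{-\infty}).\]
\end{prop}

We also use the holomorphic coordinates and frames of Subsection 1.2,
dilated by $\sqrt N$. In these, an element $u$ of $H_N$ is a holomorphic
function $f$, and uniformly in the base point
\[|u|^2=|f|^2\exp\big(-|z|^2+O(N^{-1/2}|z|^3)\big).\]
Hence $|u(x)|^2\le C\int_{B(x,1)}|u|^2$, and Montel's theorem applies to
sequences which are locally bounded in $L^2$.

\section{Toeplitz operators}

\subsection{Calculus of Toeplitz operators}

There are bidifferential operators $C_j$, with $C_0(g,h)=gh$, such that
for every $k$, in operator norm,
\begin{equation}\label{eq:star}
T_N(g)T_N(h)=\sum_{j<k}N^{-j}T_N(C_j(g,h))+O(N^{-k});
\end{equation}
see \cite{Sc}, Theorem 2.2. By the Banach--Steinhaus theorem, for fixed
$h$ the remainder is uniform over $g$ in a bounded subset of
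$C^\infty(M)$. This calculus is only needed in Section 6.

\subsection{Limit symbols}\label{ss:limit}

For $p\in\mathcal P$ let $\|p\|=\sup_{|z|\le1}|p(z)|$. By Taylor's
formula, uniformly in $x$ and in $|z|\le\sqrt N\operatorname{diam}M$,
\begin{equation}\label{eq:taylor}
\big|N^mh(\exp_x(z/\sqrt N))-p_{x,N}(z)\big|\le CN^{-1/2}|z|^{2m+1}.
\end{equation}
In a chart, $\exp_x(z)=x+z+O(|z|^2)$. Hence, if $x_N\to P$, then
$p_{x_N,N}\to p$ if and only if, in any chart around $P$,
\begin{equation}\label{eq:blow}
N^mh(x_N+z/\sqrt N)\longrightarrow p(z)\quad\text{locally uniformly in $z$.}
\end{equation}

Let $\cL_N=\{p_{x,N},\ x\in M\}$, and fix a complete Riemannian metric on
$\mathcal P$. By the Arzel\`a--Ascoli theorem, every infinite subset of
$\N$ contains a set $I$ along which $\min(1,\dist(\cdot,\cL_N))$
converges locally uniformly. Such a set is admissible. Along any
admissible set, by compactness, the quantity
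\[\delta_N(\rho)=N^{-1/2}
+\sup_{p\in\cL_N,\ \|p\|\le\rho}\dist(p,\cL)
+\sup_{p\in\cL,\ \|p\|\le\rho}\dist(p,\cL_N)\]
tends to zero for every $\rho>0$. Here an empty supremum is zero.

\begin{lem}\label{lem:limit}
Let $I$ be admissible.
\begin{enumerate}
\item If $P\notin Z$ then $\cL_P=\emptyset$. If $P\in Z$, then $\cL_P$
contains $h_P$ and is invariant under translations of the variable.
Its elements are nonnegative, and their part of degree $2m$ is $h_P$.
\item If $I=\N$, then $\cL_P$ is invariant under
$p\mapsto p_s:=s^{-2m}p(s\,\cdot)$ for $s>0$.
\item If $P$ is a generalized well, then
$\|p_{x,N}\|\ge c\sqrt N\dist(x,P)$ for $x$ in a fixed neighbourhood of
$P$. The point $P$ is isolated in $Z$, and $\cL_P$ is the set of
translates of $h_P$.
\item If $m=1$, then $\mu(P)=\inf\Sp\Tf(h_P)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The part of degree $j$ of $p_{x,N}$ is $N^{m-j/2}$ times that of
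$h\circ\exp_x$. Thus $\|p_{x,N}\|\to+\infty$ locally uniformly outside
$Z$. For the same reason $p_{P,N}=h_P$ for $P\in Z$, and every element of
$\cL_P$ has top part $h_P$. Positivity and translation invariance
follow from \eqref{eq:blow}.

2. If \eqref{eq:blow} holds and $N'=\lfloor N/s^2\rfloor$, then
$N'^mh(x_N+z/\sqrt{N'})\to p_s(z)$. So $p_s$ is a cluster point, and
belongs to $\cL_P$.

3. The part of degree $2m-1$ of $p_{x,N}$ is $\sqrt N\sigma(x)$, where
$\sigma$ is a smooth section of $\mathcal P$ which vanishes on $Z$. Its
differential at $P$ is $a\mapsto\partial_ah_P$, which is injective. This
gives the inequality, and shows that $P$ is isolated in $Z$. In
\eqref{eq:blow}, $\sqrt N\dist(x_N,P)$ is then bounded, so $p$ is a
translate of $h_P$.

4. A nonnegative polynomial of degree at most two, with quadratic part
$h_P$, has the form $h_P(\cdot+a)+c$ with $c\ge0$.
\end{proof}

\begin{prop}\label{prop:analytic}
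If $h$ is real-analytic, then $\N$ is admissible, and for each $\rho$
there is $\epsilon>0$ such that $\delta_N(\rho)=O(N^{-\epsilon})$.
\end{prop}

\begin{proof}
We use the following facts \cite{vdDM}. Sets and functions obtained from
bounded semianalytic sets by taking closures, projections, distances,
suprema and infima are globally subanalytic. A globally subanalytic
subset of $\R$ is a finite union of points and intervals. A bounded
globally subanalytic function of $t\in(0,t_0)$ has a limit as $t\to0$,
which it approaches at a rate $O(t^\epsilon)$.

Cover $M$ by finitely many closed balls $K$, each inside a holomorphic
chart. For $x\in K$ let
\[q_{x,t}(z)=\sum_{|\alpha|\le2m}t^{|\alpha|-2m}\,
\partial^\alpha h(x)\frac{z^\alpha}{\alpha!},\qquad z\in\R^{2n}\simeq T_xM.\]
For $t=N^{-1/2}$, one passes from $q_{x,t}$ to $p_{x,N}$ by composing with
$z\mapsto(\exp_x(tz)-x)/t$ and truncating at order $2m$. On polynomials,
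this is a linear map of the form $\mathrm{Id}+O(t)$.

Fix $\rho'$. Let $W_t$ be the set of pairs $(x,q_{x,t})$ such that
$x\in K$ and all coefficients of $q_{x,t}$ lie in $[-\rho',\rho']$. The set
$W=\{(t,a),\ 0<t\le1,\ a\in W_t\}$ is bounded and semianalytic. Let $W_0$
be the fibre over $t=0$ of its closure. Either $W_t$ is empty for all
small $t\geq 0$, or it is nonempty for all small $t\geq0$.

In the second case, $\sup_{a\in W_t}\dist(a,W_0)\to0$ by compactness. For
$a\in W_0$, the function $t\mapsto\dist(a,W_t)$ has lower limit zero,
hence limit zero. This convergence is uniform in $a$, because $W_0$ is
compact and the distance is $1$-Lipschitz. So the Hausdorff distance
between $W_t$ and $W_0$ tends to zero, and it is therefore
$O(t^\epsilon)$.

In particular every point of $W_0$ is the limit of a full sequence
$(p_{x_N,N})_{N\in\N}$. Now take $\rho'$ large in terms of $\rho$. Every
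element of $\cL_N$ of norm at most $\rho$ is within $O(N^{-1/2})$ of one of
the finitely many sets $W_{N^{-1/2}}$, and every cluster point of norm at
most $\rho$ lies in one of the sets $W_0$. Both claims follow.
\end{proof}

\subsection{An uncertainty principle}

We treat the operator and its models together.

\begin{defn}
A \emph{system} $(X,S,V,T)$ is one of the following:
\begin{itemize}
\item $(M_N,\ S_N,\ N^mh,\ N^mT_N(h))$, with $N$ large enough;
\item $(\C^n,\ \Pi,\ p,\ \Tf(p))$, where $p$ is any nonnegative polynomial
of degree at most $2m$.
\end{itemize}
The \emph{weight} of a system is $w(x)=1+\sup_{B(x,1)}V$. We let
$\|v\|_\pm=\|w^{\pm1/2}v\|_{L^2}$.
\end{defn}

In the rest of this section, constants do not depend on the system.

On $M_N$, \eqref{eq:taylor} gives $w(x)=1+\|p_{x,N}\|+O(N^{-1/2})$.
Moreover the right-hand side of \eqref{eq:taylor} is $O(|z|^{2m})$, and
$|p(z)|\le C\|p\|(1+|z|)^{2m}$ for every $p\in\mathcal P$. Hence, in every
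system,
\begin{equation}\label{eq:temp}
w(y)\le C(1+d(x,y))^{2m}w(x).
\end{equation}
By the Schur test, a kernel bounded by $Ce^{-cd(x,y)}$ therefore defines
a bounded operator for both norms $\|\cdot\|_\pm$. This applies to $S$.

\begin{prop}\label{prop:unc}
For every $u$ in the range of $S$ in $L^2$, one has
\[\int(1+V)|u|^2\le\|u\|_+^2\le C\int(1+V)|u|^2.\]
\end{prop}

\begin{proof}
The first inequality is clear. Let $\epsilon>0$. We claim that there is
$C_\epsilon$ such that, in all flat systems and on $M_N$ for
$N\ge C_\epsilon$,
\begin{equation}\label{eq:local}
w(x)|u(x)|^2\le\int_{B(x,1)}\big(C_\epsilon(1+V)+\epsilon w(x)\big)|u|^2.
\end{equation}
Otherwise there is a sequence of systems, with $N\to+\infty$ if they are
not flat, and there are $x_j,u_j$ such that
\[|u_j(x_j)|=1,\qquad\int_{B(x_j,1)}|u_j|^2\le\frac1\epsilon,\qquad
\int_{B(x_j,1)}\frac{1+V}{w(x_j)}|u_j|^2\to0.\]
Use dilated holomorphic coordinates centred at $x_j$, or a translation in
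the flat case. Along a subsequence, $|u_j|$ converges locally uniformly
in the unit ball to $|f|e^{-|z|^2/2}$, where $f$ is holomorphic and
$|f(0)|=1$. By \eqref{eq:taylor} we can also assume that $(1+V)/w(x_j)$
converges uniformly to a polynomial $q$ with $\|q\|=1$. Then $q|f|^2$
vanishes on the unit ball, which is absurd.

Fix $x_0$, multiply \eqref{eq:local} by $e_k(x)=e^{-d(x_0,x)/k}$ with
$k\ge1$, and integrate. By \eqref{eq:temp} all integrals are finite, and
\[\int e_kw|u|^2\le CC_\epsilon\int(1+V)e_k|u|^2+C\epsilon\int e_kw|u|^2.\]
Choose $\epsilon$ with $C\epsilon\le\frac12$ and let $k\to+\infty$.
\end{proof}

Thus $\|\cdot\|_+$ is equivalent to the form norm of $T$. If $u$ is in
the domain of $T$, then $Tu=S(Vu)$: to see this, test the form against
$S\varphi$, where $\varphi$ has compact support.

\subsection{General localization results}

We fix $E_0>0$ and consider energies $E\in[0,E_0]$. Constants may depend
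on $E_0$. Observe that $\|(V-E)v\|_-\le C\|v\|_+$.

\begin{defn}
For $v$ with $\|v\|_+<+\infty$, not necessarily holomorphic, let
\[D(v)=\|(1-S)v\|_++\|S(V-E)v\|_-.\]
We call $v$ an \emph{$\eta$-quasimode} at energy $E$ when $v\ne0$ and
$D(v)\le\eta\|v\|_+$.
\end{defn}

If $E\in\Sp T$, Weyl's criterion provides $\eta$-quasimodes for every
$\eta>0$. Here is the converse.

\begin{lem}\label{lem:quasi}
There are $\eta_0,C_0,C>0$ such that every $\eta$-quasimode $v$ with
$\eta\le\eta_0$ has the following properties.
\begin{enumerate}
\item $\|v\|_+^2\le C_0\|v\|^2$. In particular, $v$ is nonzero at some
point where $w\le C_0$.
\item $u=Sv$ is nonzero, and $\int V|u|^2\le(E+C\eta)\|u\|^2$.
\item $\dist(E,\Sp T)\le C\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\eta\le\frac12$ then $\|v\|_+\le2\|u\|_+$. For $g$ in the form domain
of $T$,
\[\langle(V-E)u,g\rangle=\langle S(V-E)v,g\rangle-\langle(V-E)(1-S)v,g\rangle,\]
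so that
\begin{equation}\label{eq:form}
|\langle(V-E)u,g\rangle|\le C\eta\|u\|_+\|g\|_+.
\end{equation}
With $g=u$, Proposition \ref{prop:unc} gives
$\|u\|_+^2\le C\|u\|^2+C\eta\|u\|_+^2$. For $\eta_0$ small, it follows
that $\|u\|_+\le C\|u\|\le C\|v\|$. This proves 1 and 2.

By \eqref{eq:form} and Proposition \ref{prop:unc}, the vector
$\tilde u=(T+1)^{1/2}u$ satisfies
$\|(T-E)(T+1)^{-1}\tilde u\|\le C\eta\|\tilde u\|$. So, for $\eta_0$ small,
there is $\lambda\in\Sp T$ with $|\lambda-E|\le C\eta(\lambda+1)$. This
implies 3.
\end{proof}

\begin{lem}\label{lem:cut}
There is $C_1\ge1$ with the following property. Let $v$ be an
$\eta$-quasimode and let $R\ge1$, with $R\le\sqrt N$ if $X=M_N$. Let
$\chi_x=\max(0,1-d(x,\cdot)/R)$. Then, for some $x\in X$, $\chi_xv$ is a
$C_1(\eta+R^{-1})$-quasimode.
\end{lem}

\begin{proof}
The bounds on the volume of balls give
\[cR^{2n}\le\int\chi_x(y)^2\dd x\le CR^{2n},\qquad
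\int|\chi_x(y)-\chi_x(y')|^2\dd x\le CR^{2n-2}d(y,y')^2.\]
By Minkowski's inequality,
\[\Big(\int\big|[S,\chi_x]f(y)\big|^2\dd x\Big)^{1/2}
\le CR^{n-1}\int|S(y,y')|\,d(y,y')\,|f(y')|\dd y'.\]
The Schur test then yields
$\int\|[S,\chi_x]f\|_\pm^2\dd x\le CR^{2n-2}\|f\|_\pm^2$. We apply this to
$f=v$ and to $f=(V-E)v$, and obtain
\[\int D(\chi_xv)^2\dd x\le CR^{2n}\big(D(v)^2+R^{-2}\|v\|_+^2\big)
\le C(\eta+R^{-1})^2\int\|\chi_xv\|_+^2\dd x.\]
The last integral is positive, so some $x$ is suitable.
\end{proof}

The next statement is an estimate of Agmon type.

\begin{prop}\label{prop:agmon}
For every $\eta>0$ there are $a,C>0$ such that the following holds.
Let $F\subset X$, and suppose that no $\eta$-quasimode at energy $E$
vanishes on $F$. Let $\psi\ge0$ be a bounded $a$-Lipschitz function which
vanishes on $F$. Then every $u$ in the domain of $T$ satisfies
\[\|e^\psi u\|_+\le C\big(\|u\|_++\|e^\psi(T-E)u\|\big).\]
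\end{prop}

\begin{proof}
Let $\chi=e^\psi-1$. Then
$|\chi(y)-\chi(y')|\le a\,d(y,y')e^{ad(y,y')}e^{\psi(y')}$. For $a$ small,
the Schur test gives $\|[S,\chi]f\|_\pm\le Ca\|e^\psi f\|_\pm$. Since
$\chi u$ vanishes on $F$,
\[\eta\|\chi u\|_+\le D(\chi u)\le Ca\|e^\psi u\|_++\|e^\psi(T-E)u\|.\]
It remains to write $e^\psi u=u+\chi u$ and to choose $a$ with
$Ca\le\eta/2$.
\end{proof}

\section{The first eigenvalue}

In this section we prove Theorem A. The arguments apply at any energy
in $[0,E_0]$, and they also give parts 1 and 2 of Theorem B. We fix an
admissible set $I$ and take $N\in I$. Nearby tangent spaces are identified
with $\C^n$ by smooth local unitary frames.

\subsection{Comparison with the model operators}

\begin{lem}\label{lem:transfer}
For every $\rho>0$ there are $\epsilon_0,\delta_0,C>0$ such that the
following holds for $0<\delta\le\delta_0$ and
$1\le R\le\delta^{-\epsilon_0}$. Consider a flat system $p$ with
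$\|p\|\le\rho$, and a second system which is
\begin{itemize}
\item either a flat system $p'$ with $\|p-p'\|\le\delta$,
\item or $M_N$, in normal coordinates at a point $x$ such that
$\|p-p_{x,N}\|+N^{-1/2}\le\delta$.
\end{itemize}
Then an $\eta$-quasimode of either system, supported in $\{|z|\le R\}$, is
a $C(\eta+R^{-1})$-quasimode of the other one, at the same energy.
\end{lem}

\begin{proof}
Below, $\kappa$ denotes exponents which do not depend on $\epsilon_0$. If
$\epsilon_0\leq\frac12$ and $\delta_0$ is small, then $B(0,2R+2)$ lies in the
domain of the normal coordinates. On this ball, by \eqref{eq:taylor} and
Proposition \ref{prop:dlm}, the two functions $V$ and the two kernels $S$
differ by at most $C\delta R^\kappa$. For $\epsilon_0$ small this is
bounded, so by \eqref{eq:temp} the two weights are comparable on
$B(0,2R)$. They are $O(R^{2m})$ there.

Let $v$ be supported in $\{|z|\le R\}$. On $B(0,2R)$, the functions
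$(1-S)v$ and $S(V-E)v$ change, from one system to the other, by at most
$C\delta R^\kappa\|v\|$ in the weighted norms. Outside $B(0,2R)$, in both
systems, their weighted norms are at most $CR^\kappa e^{-cR}\|v\|$, by
\eqref{eq:temp} and the decay of the kernel. For $\epsilon_0$ small, both
errors are at most $CR^{-1}\|v\|_+$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $\delta_N=\delta_N(C_0)$. There are $\eta_1,\epsilon_1,C>0$ such that,
for $N$ large and $E\in[0,E_0]$, the following holds.
\begin{enumerate}
\item If $E\in\Sigma(P)$ for some $P\in Z$, then
$\dist(E,N^m\Sp T_N(h))\le C\delta_N^{\epsilon_1}$.
\item If $v$ is an $\eta$-quasimode on $M_N$ at energy $E$, with
$\eta\le\eta_1$, there are $x\in M$ and $P\in Z$ such that $v(x)\neq0$,
$w(x)\le C_0$, and
\[\dist(x,P)\le C\delta_N,\qquad
\dist(E,\Sigma(P))\le C(\eta+\delta_N^{\epsilon_1}).\]
\end{enumerate}
\end{prop}

\begin{proof}
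Take $\epsilon_0$ from Lemma \ref{lem:transfer} with $\rho=C_0+1$. Let
$\epsilon_1=\epsilon_0/2$ and $R=\delta_N^{-\epsilon_1}$.

1. Let $E\in\Sp\Tf(p)$ with $p\in\cL_P$. Lemma \ref{lem:cut} gives a
$2C_1/R$-quasimode supported in a ball of radius $R$. By Lemma
\ref{lem:quasi}, this ball contains a point where $w\le C_0$. Since $\cL_P$
is invariant under translations, we can assume that this point is the
origin. Then $\|p\|\le C_0$, and the support lies in $\{|z|\le2R\}$. Some
$p_{x,N}$ is within $\delta_N$ of $p$. Lemma \ref{lem:transfer}, with
$\delta=C\delta_N$, gives a $C/R$-quasimode on $M_N$. We conclude by Lemma
\ref{lem:quasi}.

2. By Lemma \ref{lem:cut}, a cut-off of $v$ to a ball of radius $R$ is a
$C_1(\eta+R^{-1})$-quasimode. By Lemma \ref{lem:quasi} it is nonzero at a
point $x$ where $w(x)\le C_0$. Then $\|p_{x,N}\|\le C_0$, so some limit
symbol $p\in\cL_P$ is within $\delta_N$ of $p_{x,N}$. We apply Lemma
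\ref{lem:transfer} at $x$, and then Lemma \ref{lem:quasi} to the flat system
$p$.
\end{proof}

\subsection{Closedness of the limit spectrum}

\begin{prop}\label{prop:closed}
The set $\{(P,E),\ P\in Z,\ E\in\Sigma(P)\}$ is closed in $M\times\R$.
\end{prop}

\begin{proof}
Let $(P_k,E_k)\to(P,E)$, where $E_k\in\Sp\Tf(p_k)$ and $p_k\in\cL_{P_k}$.
Choose $E_0\geq\sup E_k$. Let $R_j=(2C_1)^j$, and fix $j_0$ such that
$2C_1/R_{j_0}\le\eta_0$.

For $k\ge j_0$, start from a $1/R_k$-quasimode of $p_k$ at energy $E_k$.
Apply Lemma \ref{lem:cut} successively with the radii
$R_k,R_{k-1},\dots,R_{j_0}$. Since $2C_1/R_j=1/R_{j-1}$, the step with
radius $R_j$ produces a $2C_1/R_j$-quasimode $v_{k,j}$, supported in a ball
of radius $R_j$. These supports are nested. By Lemma \ref{lem:quasi}, the
smallest one contains a point where $w\le C_0$. After a translation of
$p_k$, this point is the origin. Then $\|p_k\|\le C_0$, and $v_{k,j}$ is
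supported in $\{|z|\le2R_j\}$ for $j_0\le j\le k$.

Along a subsequence, $p_k\to p\in\cL_P$. Fix $j$ large. For $k$ large
enough, Lemma \ref{lem:transfer} shows that $v_{k,j}$ is a
$C/R_j$-quasimode of $p$ at energy $E_k$. Hence
$\dist(E,\Sp\Tf(p))\le C/R_j$. Letting $j\to+\infty$ gives
$E\in\Sigma(P)$.
\end{proof}

\subsection{Selection}

\begin{prop}\label{prop:select}
Let $u_N$ be normalized eigenfunctions of $N^mT_N(h)$, with eigenvalues
$E_N\to E$. Then $Z_E\neq\emptyset$. For every open set $U\supset Z_E$
there is $\eta>0$ such that, for $N$ large, no $\eta$-quasimode at energy
$E_N$ vanishes on $U$. Moreover, part 2 of Theorem B holds.
\end{prop}

\begin{proof}
Suppose that, along a subsequence, there are $\eta_N$-quasimodes $v_N$ at
energy $E_N$, with $\eta_N\to0$. Proposition \ref{prop:compare} gives points
$x_N$ such that $v_N(x_N)\neq0$ and $w(x_N)\le C_0$. By Proposition
\ref{prop:closed}, every cluster point of $(x_N)$ belongs to $Z_E$.

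With $v_N=u_N$ this shows that $Z_E\neq\emptyset$. It also shows that the
$v_N$ cannot all vanish on $U$, which proves the second claim. We can
thus apply Proposition \ref{prop:agmon} with $F=U$ and
$\psi=a\,d(\cdot,U)$. Since $\|u_N\|_+\le C$, we get
\[\|e^{a\sqrt N\dist(\cdot,U)}u_N\|\le C.\]
As $Z_E$ is compact and $U$ is arbitrary, $(u_N)$ is $O(e^{-c\sqrt N})$ away
from $Z_E$.

If $Z_E$ consists of generalized wells, it is compact and discrete, hence
finite. By part 3 of Lemma \ref{lem:limit}, the points $x_N$ above then
satisfy $d(x_N,Z_E)\le R_1$ for $N$ large, where $R_1$ does not depend on
$(v_N)$. So the same argument applies with $F=\{d(\cdot,Z_E)\le R_1\}$ in
place of $U$.
\end{proof}

\subsection{End of the proof}

Part 1 of Theorem B follows from Propositions \ref{prop:compare} and
\ref{prop:analytic}, since an eigenfunction is a $0$-quasimode.

By Proposition \ref{prop:closed} and the compactness of $Z$, the set
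$\bigcup_P\Sigma(P)$ has a smallest element $\mu_{\min}$, and
$\{\mu=\mu_{\min}\}=Z_{\mu_{\min}}$. The asymptotics of $\lambda_1(N)$ and
the decay of the ground states follow from parts 1 and 2 of Theorem B.

It remains to prove that $\mu_{\min}>0$. Let $p\in\cL_P$ be such that
$\mu_{\min}\in\Sp\Tf(p)$. Since $2m$ is the largest order of a zero,
$h_P\neq0$. All translates of $p$ have top part $h_P$, so
$\sup_{B(z,1)}p\ge c>0$ for every $z$. Proposition \ref{prop:unc}, applied
to the polynomial $sp$, gives
\[sc\|u\|^2\le C\|u\|^2+Cs\int p|u|^2\qquad(s>0,\ u\in\cB).\]
Letting $s\to+\infty$, we obtain $\mu_{\min}\ge c/C$. Theorem A is proved.

\begin{rem}\label{rem:flat}
Suppose that $h$ vanishes to infinite order at $P$. For every $m$ and every
admissible set, $0=h_P\in\cL_P$, so $N^m\lambda_1(N)\to0$. Hence
$\lambda_1(N)=O(N^{-\infty})$. Let $U$ be an open set containing all zeros of
infinite order. For $m$ large one has $Z\subset U$, so $w\to+\infty$
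uniformly outside $U$. By Lemma \ref{lem:quasi}, Proposition
\ref{prop:agmon} applies with $F=U$. The ground states are therefore
$O(e^{-c\sqrt N})$ away from the zeros of infinite order.
\end{rem}

\section{Eigenvalues in a scaled window}

We now prove parts 3 and 4 of Theorem B.

\subsection{Approximate eigenvectors}

Let $P$ be a generalized well and let $Q=\Tf(h_P)$. Let $\mathcal S$ be the
space of functions $f$ such that $(1+|z|)^kf\in L^2(\C^n)$ for every $k$,
and let $\mathcal D=\mathcal S\cap\cB$.

\begin{lem}\label{lem:Q}
The operator $Q$ has compact resolvent. If $u$ is in its domain, $b\ge0$
and $(Q-b)u\in\mathcal D$, then $u\in\mathcal D$.
\end{lem}

\begin{proof}
The part of degree $2m-1$ of $h_P(z+\cdot)$ is $\partial_zh_P$, so
$w(z)\ge c|z|$. By Proposition \ref{prop:unc} and Montel's theorem, the form
domain is compactly embedded in $\cB$.

By Lemma \ref{lem:quasi}, no $\eta_0$-quasimode at energy $b$ vanishes on
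$B(0,R)$ if $R$ is large. Given $k$, take also $R\ge k/a$, and apply
Proposition \ref{prop:agmon} with
$\psi=\min(l,k\log_+(|z|/R))$. Letting $l\to+\infty$ gives
$|z|^ku\in L^2$.
\end{proof}

\begin{prop}\label{prop:formal}
Let $b$ be an eigenvalue of $Q$ of multiplicity $\nu$. There are real formal
series $\mathbf b_1(t),\dots,\mathbf b_\nu(t)$, with constant term $b$, such
that the following holds. For every $l$ there are $u_1,\dots,u_\nu\in H_N$,
which are $O(N^{-l})$ away from $P$ and satisfy
\[\langle u_i,u_j\rangle=\delta_{ij}+O(N^{-l}),\qquad
\big\|\big(N^mT_N(h)-\mathbf b_i(N^{-1/2})\big)u_i\big\|=O(N^{-l}).\]
Here the series are truncated at a large enough order. If $\nu=1$, the
series is even.
\end{prop}

\begin{proof}
Let $t=N^{-1/2}$. For $f\in\mathcal S$, let $\iota f$ be the section given,
in normal coordinates at $P$, by the restriction of $f$ to
$B(0,r\sqrt N/2)$. The map $\iota$ preserves scalar products up to
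$O(t^\infty)$. Let $q_j$ be the term of degree $2m+j$ in the Taylor series of
$h\circ\exp_P$. The operators $\Pi_j$ and $q_j$ preserve $\mathcal S$. By
Proposition \ref{prop:dlm} and Taylor's formula, in $L^2$,
\[S_N\iota f=\iota\sum_{j\le K}t^j\Pi_jf+O(t^{K+1}),\qquad
V\iota f=\iota\sum_{j\le K}t^jq_jf+O(t^{K+1}).\]
Let $\mathbf S=\sum t^j\Pi_j$ and $\mathbf V=\sum t^jq_j$. Since $S_N$ is an
orthogonal projector, $\mathbf S^2=\mathbf S=\mathbf S^*$ as formal series.
The formal series
\[\mathbf U=\big(\mathbf S\Pi+(1-\mathbf S)(1-\Pi)\big)
\big(1-(\mathbf S-\Pi)^2\big)^{-1/2}=1+O(t)\]
is unitary and satisfies $\mathbf U\Pi=\mathbf S\mathbf U$; this is the usual
algebraic identity for a pair of projectors (\cite{Ka}, I.4.6 and I.6.8).
Hence
\[\mathbf A=\Pi\mathbf U^*\mathbf V\mathbf U\Pi=\sum t^jA_j\]
is a series of symmetric operators on $\mathcal D$, with $A_0=Q$.

Let $\varpi$ be the orthogonal projector onto $\ker(Q-b)\subset\mathcal D$.
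Suppose that $A_0,\dots,A_{j-1}$ commute with $\varpi$, and let
\[Y=-(Q-b)^{-1}(1-\varpi)A_j\varpi.\]
By Lemma \ref{lem:Q}, the finite rank operators $Y$ and $Y^*$ preserve
$\mathcal D$. Conjugation by the unitary series $\exp(t^j(Y-Y^*))$ leaves the
previous coefficients unchanged, and replaces $A_j$ by
\[A_j+[Q,Y-Y^*]=\varpi A_j\varpi+(1-\varpi)A_j(1-\varpi).\]
By induction, $\mathbf A$ is unitarily equivalent to a series which commutes
with $\varpi$. The restriction of that series to $\ker(Q-b)$ is a formal
series of Hermitian matrices of size $\nu$.

Such a series can be diagonalized by a unitary series. Indeed, if it is not
scalar, it is the sum of a scalar series and of $t^k(B+O(t))$, with $B$ not
scalar. The same procedure splits it along the eigenspaces of $B$, and one
concludes by induction on the size.

We obtain orthonormal $\mathbf f_1,\dots,\mathbf f_\nu\in\mathcal D[[t]]$ with
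$\mathbf A\mathbf f_i=\mathbf b_i\mathbf f_i$. The series
$\mathbf g_i=\mathbf U\mathbf f_i$ satisfy $\mathbf S\mathbf g_i=\mathbf g_i$ and
$\mathbf S\mathbf V\mathbf g_i=\mathbf b_i\mathbf g_i$. Let $g_i$ be the
truncation of $\mathbf g_i$ at order $K$, and let $u_i=S_N\iota g_i$. Since
$V=O(t^{-2m})$, all errors are $O(t^{K+1-2m})$, and it suffices to take $K$
large.

Finally, the symmetry $z\mapsto-z$ conjugates $\mathbf A(t)$ to
$\mathbf A(-t)$. If $\nu=1$, then $\mathbf A$ has only one formal eigenvalue
with constant term $b$, so this eigenvalue is even.
\end{proof}

\subsection{Uniqueness}

Let $E<\mess$. By Proposition \ref{prop:closed}, the set $W=\{\mu\le E\}$ is
compact. It consists of generalized wells, so it is finite. For $P\in W$,
Lemma \ref{lem:limit} gives $\Sigma(P)=\Sp\Tf(h_P)$. Hence the number $K$ of
indices $k$ such that $b_k\le E$ is finite, and equals the number of
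eigenvalues of $\bigoplus_{P\in W}\Tf(h_P)$ in $[0,E]$.

\begin{prop}\label{prop:count}
For $N$ large, $N^mT_N(h)$ has at most $K$ eigenvalues in $[0,E]$.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, there are $K+1$ orthonormal eigenfunctions
whose eigenvalues lie in $[0,E]$ and converge. By Proposition
\ref{prop:select}, $W$ is nonempty and these eigenfunctions satisfy
$\|e^{cd(\cdot,W)}u\|\le C$. Read them in dilated holomorphic coordinates at
each point of $W$. After a further extraction they converge locally
uniformly. By the exponential bound, the limits form an orthonormal family
in $\bigoplus_{P\in W}\cB$. By Fatou's lemma, the form of
$\bigoplus\Tf(h_P)$ is at most $E$ on the unit sphere of their span. This
contradicts the min-max principle.
\end{proof}

Suppose now that $E$ is none of the $b_k$. For every $l$, Proposition
\ref{prop:formal} provides $K$ approximate eigenvectors, orthonormal up to
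$O(N^{-l})$, whose approximate eigenvalues converge to points of $[0,E)$.
Projecting them onto the spectral subspace of $[0,E]$ changes them by
$O(N^{-l})$. By Proposition \ref{prop:count} the projections form a basis of
this subspace. After orthonormalization, the matrix of $N^mT_N(h)$ in this
basis is diagonal up to $O(N^{-l})$, with entries $\mathbf b_i(N^{-1/2})$.
Ordering the formal series lexicographically, we obtain part 3 of Theorem B.

\subsection{Accumulation at $\mess$}

To prove part 4, it remains to consider the case $b_k=\mess<+\infty$.
Proposition \ref{prop:count} gives $\liminf N^m\lambda_k(N)\ge\mess$. The
opposite bound follows from the next proposition, together with part 4 of
Lemma \ref{lem:limit} when $m=1$.

\begin{prop}
Suppose that $P\in Z$ is not a generalized well. Let $p\in\cL_P$ and
$E=\inf\Sp\Tf(p)$. If $I=\N$, or if $p$ is a translate of $h_P$, then
$\limsup N^m\lambda_k(N)\le E$ for every $k$.
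\end{prop}

\begin{proof}
Let $\eta>0$ be small. By Lemma \ref{lem:cut}, $p$ has an $\eta$-quasimode at
energy $E$ supported in a ball $B(0,R)$, and we can take $R\ge1/\eta$. We
claim that there are $k$ sequences $x_N^i\to P$, with
$d(x^i_N,x^j_N)>2R$ for $i\ne j$ and $N$ large, such that the $p_{x_N^i,N}$
converge to polynomials as close to $p$ as we wish.

If $p$ is a translate of $h_P$, it is constant along some unit vector $e$. We
then take $x_N^i=x_N+3iRe/\sqrt N$, with $x_N$ as in \eqref{eq:blow}.

Otherwise $I=\N$. Choose distinct numbers $s_1,\dots,s_k$ close to $1$. By
Lemma \ref{lem:limit} there are sequences $x_N^i$ such that
$p_{x_N^i,N}\to p_{s_i}$. Suppose that $d(x_N^i,x_N^j)$ is bounded along a
subsequence, for some $i\neq j$. By \eqref{eq:blow}, $p_{s_i}$ is then a
translate of $p_{s_j}$. This means that $p(\sigma z+a)=\sigma^{2m}p(z)$ for
some $a$ and some positive $\sigma\neq1$. So $p$ is homogeneous of degree
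$2m$ around the fixed point of $z\mapsto\sigma z+a$. It is therefore a
translate of $h_P$, a contradiction. The claim is proved.

Lemma \ref{lem:transfer} now gives $k$ $C\eta$-quasimodes on $M_N$ with
disjoint supports. Every nonzero element of their span is a
$C\sqrt k\,\eta$-quasimode. By Lemma \ref{lem:quasi}, $S_N$ maps this span
onto a $k$-dimensional space on which the Rayleigh quotient of $N^mT_N(h)$ is
at most $E+C\sqrt k\,\eta$. We conclude by the min-max principle.
\end{proof}

\section{The rate of decay}

This section contains the proof of Theorem C. We write
$\ell_N=\sqrt{N\log N}$.

\subsection{The forbidden region}

\begin{prop}\label{prop:forbidden}
Let $h\in C^\infty(M,\R)$, and let $u_N$ be normalized eigenfunctions of
$T_N(h)$ with eigenvalues $\lambda_N\to\lambda$. Then, for every $A>0$, the
sequence $(u_N)$ is $O(e^{-A\ell_N})$ away from $\{h=\lambda\}$.
\end{prop}

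\begin{proof}
Let $K$ be a compact subset of $\{h\ne\lambda\}$. Choose
$\phi,\chi\in C_c^\infty(\{h\neq\lambda\},[0,1])$ such that $\phi=1$ on $K$
and $\chi=1$ near $G=\operatorname{supp}\phi$.

By Proposition \ref{prop:christ}, the kernel of
$e^{2A\ell_N\phi}S_Ne^{-2A\ell_N\phi}$ is bounded by
\[C\exp\big(A'd\sqrt{\log N}-c\,d\min(d,f(N)\sqrt{\log N})\big),\]
where $A'$ depends only on $A$ and $\phi$. For $N$ large this is at most
$CN^{A'^2/4c}$. Since $M_N$ has volume $O(N^n)$, there is $\kappa\geq0$ such
that
\begin{equation}\label{eq:poly}
\|e^{2A\ell_N\phi}S_Ne^{-2A\ell_N\phi}\|\le CN^\kappa.
\end{equation}

Fix an integer $k>3\kappa$. Let $g=\sum_{j<k}N^{-j}g_j$, where
\[g_0=\frac\chi{h-\lambda_N},\qquad
g_j=-\frac1{h-\lambda_N}\sum_{i=1}^jC_i(g_{j-i},h).\]
For $N$ large these functions are supported in $\operatorname{supp}\chi$ and
bounded in $C^\infty(M)$. By \eqref{eq:star},
$T_N(g)T_N(h-\lambda_N)=T_N(\chi)+O(N^{-k})$. Moreover
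$1_GS_N(1-\chi)=O(N^{-\infty})$. Hence the operator
\[\mathcal R=1_G\big(S_N-S_NgS_N(h-\lambda_N)S_N\big)\]
has norm $O(N^{-k})$. It satisfies $\mathcal Ru_N=1_Gu_N$.

The operator $\mathcal R(\zeta)=e^{\zeta\ell_N\phi}\mathcal Re^{-\zeta\ell_N\phi}$
is an entire function of $\zeta$, and its norm depends only on $\Re\zeta$. By
\eqref{eq:poly}, $\|\mathcal R(2A)\|=O(N^{3\kappa})$. The three lines theorem
gives
\[\|\mathcal R(A)\|=O(N^{(3\kappa-k)/2}),\]
which is at most $\frac12$ for $N$ large. Since $\phi=0$ outside $G$,
\[\|e^{A\ell_N\phi}u_N\|\le1+\|\mathcal R(A)e^{A\ell_N\phi}u_N\|
\le1+\tfrac12\|e^{A\ell_N\phi}u_N\|.\]
Thus $\|u_N\|_{L^2(K)}\le2e^{-A\ell_N}$.
\end{proof}

Let us deduce part 1 of Theorem C. Let $U$ be an open set containing the
components of $\{h=0\}$ which meet $Z_E$. In a compact Hausdorff space, a
component is the intersection of the open and closed sets which contain it.
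By compactness, there is thus a set $Y$, open and closed in $\{h=0\}$, with
$Z_E\subset Y\subset U$. Choose $\chi\in C^\infty(M,[0,1])$ equal to $0$ near
$Y$, and equal to $1$ outside $U$ and near $\{h=0\}\setminus Y$.

By Proposition \ref{prop:select}, with $E_N=N^m\lambda_N$,
\[\eta\|\chi u_N\|\le D(\chi u_N)
=\|[S_N,\chi]u_N\|_++\|[S_N,\chi](V-E_N)u_N\|_-.\]
Let $G$ be a small neighbourhood of $\{h=0\}$. If $y'\in G$ and
$\chi(y)\neq\chi(y')$, then $\dist(y,y')\ge c>0$. So, by Proposition
\ref{prop:christ}, $\|[S_N,\chi]1_G\|=O(e^{-A\ell_N})$ for every $A$. Outside
$G$, $u_N$ is $O(e^{-A\ell_N})$ by Proposition \ref{prop:forbidden}. Since $V$
and $w$ are $O(N^m)$, we obtain $\|\chi u_N\|=O(e^{-A\ell_N})$ for every $A$,
as required.

\subsection{Optimality for a well}

Let $M=\mathbb{CP}^1$, with affine coordinate $\zeta=|\zeta|e^{i\theta}$ and
K\"ahler potential $\log(1+|\zeta|^2)$. Let $s=|\zeta|^2/(1+|\zeta|^2)$. In
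the rest of this section we use the volume form $\frac12\dd s\dd\theta$ of
$M$. The normalized monomials $e_k$, $0\le k\le N$, form an orthonormal basis
of $H_N$, and
\[\pi|e_k|^2=\beta_k(s):=(N+1)\binom Nks^k(1-s)^{N-k}.\]
The function $\beta_k$ is a probability density on $[0,1]$ which is maximal at
$k/N$, so $\beta_k(k/N)\ge1$. Applying $\log x\le x-1$ to the two factors of
$\beta_k(k/N)/\beta_k(s)$, we find
\begin{equation}\label{eq:beta}
\beta_k(s)\ge\exp\Big(-\frac{(k-Ns)^2}{Ns(1-s)}\Big).
\end{equation}

We prove part 2 of Theorem C. We can assume that $A_N\ge1$, and we let
$B_N=\sqrt{A_N}$. Choose $\varphi\in C^\infty(\R,[0,1])$ equal to $0$ on
$(-\infty,\frac12]$ and to $1$ on $[1,+\infty)$. The series
\[\vartheta(t)=\sum_{N\ge1}N^{-B_N}\varphi(N^2t)\]
converges with all its derivatives, because $B_N\to+\infty$. Its sum vanishes
to infinite order at $0$, and $\vartheta(t)\ge N^{-B_N}$ for $t\ge N^{-2}$. Let
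$\chi\ge0$ be smooth, equal to $1$ on $[0,\frac34]$ and to $0$ near $1$. Define
\[h=s-2\epsilon\chi(s)\sum_{j\ge1}\vartheta(s/j^2)\cos(j\theta).\]
For bounded $\zeta$ and for every $K$, each derivative of the $j$-th term is
$O((|\zeta|/j)^K)$. So $h$ is smooth and $h-s=O(\epsilon s^2)$. For
$\epsilon>0$ small, $h\ge s/2$. The only zero of $h$ is then $\zeta=0$, and it
is non-degenerate.

The matrix of $T_N(h)$ in the basis $(e_k)$ satisfies $T_{k,k}\le1$ and, for
$j\geq1$,
\[T_{k+j,k}=-\epsilon\int_0^1\chi(s)\vartheta(s/j^2)
\sqrt{\beta_k\beta_{k+j}}\dd s<0.\]
By the Perron--Frobenius theorem, the ground state is unique up to a phase,
and can be written $u_N=\sum c_ke_k$ with all $c_k>0$. Since
$\lambda_1(N)\ge0$, row $k+j$ of the eigenvalue equation gives
$c_{k+j}\ge|T_{k+j,k}|c_k$.

Let $N$ be large, $k\le N/2$ and $j=\lfloor\sqrt{(k+1)\log N}\rfloor$. Consider
the interval $k+1\le Ns\le k+2$. There one has $s\le\frac34$ and
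$s/j^2\ge N^{-2}$. By \eqref{eq:beta}, one also has $\beta_k\ge e^{-16}$ and
$\beta_{k+j}\ge N^{-4}$. Therefore
\[c_{k+j}\ge\epsilon e^{-8}N^{-3-B_N}c_k\ge N^{-4-B_N}c_k.\]

Start from an index $k$ with $c_k\ge(N+1)^{-1/2}$, and repeat the step
$k\mapsto k+j$ as long as $k\le N/2$. After at most $\log N$ steps one has
$k+1\ge\log N$. From then on, each step increases $\sqrt{k+1}$ by at least
$\frac16\sqrt{\log N}$. So there are $O(\sqrt{N/\log N})$ steps, and we reach an
index $k>N/2$ with $c_k\ge e^{-CB_N\ell_N}$.

The monomials remain orthogonal on the hemisphere $\{s\ge\frac12\}$, and
$\int_{1/2}^1\beta_k\ge\frac12$ for $k>N/2$. The norm of $u_N$ on this
hemisphere is thus at least $c_k/\sqrt2$, which exceeds $e^{-A_N\ell_N}$ for $N$
large.

\subsection{Optimality along the zero set}

We prove part 3 of Theorem C. Here $x_3=1-2s$, $x_1=\sqrt{1-x_3^2}\cos\theta$
and $h=x_3^2(2-x_1)$. The zeros form the equator and have order two. By Lemma
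\ref{lem:limit}, $\mu$ is a positive multiple of $2-x_1$, so it is minimal only
at $(1,0,0)$. By Theorem A, $\lambda_1(N)=O(N^{-1})$.

The matrix of $T_N(h)$ is tridiagonal. Let $d_k=\int x_3^2\beta_k\dd s\le1$. The
mean of $\beta_k$ is $(k+1)/(N+2)$, so the Cauchy--Schwarz inequality gives
\[T_{k,k}=2d_k,\qquad|T_{k,k+1}|\le\tfrac12\sqrt{d_kd_{k+1}},\qquad
d_k\ge\Big(\frac{N-2k}{N+2}\Big)^2.\]
Choose $C_2$ such that $d_k\ge\max(2\lambda_1(N),N^{-1})$ whenever
$|k-N/2|\ge C_2\sqrt N$. Let $u_N=\sum c_ke_k$ be a normalized ground state, and
let $y_k=\sqrt{d_k}|c_k|\le1$, with $y_{-1}=y_{N+1}=0$. For the indices $k$ just
described, the eigenvalue equation yields
$y_k\le\frac23\max(y_{k-1},y_{k+1})$. By iteration, for all $k$,
\begin{equation}\label{eq:coef}
|c_k|\le\sqrt N\,(2/3)^{|k-N/2|-C_2\sqrt N}.
\end{equation}

On the equator $|\zeta|=1$, one has $\sqrt\pi|u_N|=|F|$, where
\[F(\zeta)=\sum_kc_k\sqrt{\beta_k(1/2)}\,\zeta^{k-\lfloor N/2\rfloor}.\]
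Since $\beta_k\le N+1$, \eqref{eq:coef} gives $|F|\le e^{C\sqrt N}$ on the annulus
$\frac34\le|\zeta|\le\frac43$. On the other hand, some $k$ satisfies
$|c_k|\ge(N+1)^{-1/2}$. For this $k$, \eqref{eq:coef} forces
$|k-N/2|=O(\sqrt N)$, and \eqref{eq:beta} gives $\beta_k(1/2)\ge c$. Hence
$\max_{|\zeta|=1}|F|\ge cN^{-1/2}$.

Let $\gamma\subset U$ be a closed arc of the equator. In the annulus slit along
$\gamma$, the harmonic measure of $\gamma$ is bounded from below on the unit
circle by some $\omega>0$. The two-constants theorem gives
\[cN^{-1/2}\le\big(\max_\gamma|F|\big)^\omega e^{C\sqrt N}.\]
So $|u_N|\ge e^{-C\sqrt N}$ at some point of $\gamma$. The submean inequality of
Subsection \ref{ss:asym} then gives $\|u_N\|_{L^2(U)}\ge e^{-C\sqrt N}$, with a
larger $C$. This ends the proof of Theorem C.

\appendix
\section*{Appendix: zeros of order four}
\addcontentsline{toc}{section}{Appendix: zeros of order four}

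Let $n=1$ and $m=2$. We use the Bargmann transform in the form
\[\psi\mapsto u(z)=c\,e^{(z^2-|z|^2)/2}\int_\R e^{-\xi^2-2i\xi z}\psi(\xi)\dd\xi,\]
which is unitary from $L^2(\R)$ to $\cB$ for a suitable $c$. By Plancherel's
formula, $y\mapsto\int|u(x+iy)|^2\dd x$ is the convolution of $|\psi|^2$ with the
centred Gaussian density $G$ of variance $\frac14$. Hence, if $p$ depends only on
$y$, then $\Tf(p)$ is unitarily equivalent to multiplication by $p*G$.

For $a\ge0$ and $\kappa\ge2$, let $p^{a,\kappa}=y^4-2ay^2+\kappa a^2$. Then
\[p^{a,\kappa}*G(\xi)=\xi^4+\tfrac32\xi^2+\tfrac3{16}-2a(\xi^2+\tfrac14)+\kappa a^2.\]
For fixed $\xi$ the minimum is reached at $a=(\xi^2+\frac14)/\kappa$, and the
minimal value increases with $\xi^2$. Therefore
\begin{equation}\label{eq:min}
\min_{a\ge0}\,\inf\Sp\Tf(p^{a,\kappa})=\frac1{16}\Big(3-\frac1\kappa\Big).
\end{equation}

Let $x+iy$ be a holomorphic coordinate centred at $P\in M$ and isometric at $P$.
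Let $h$ be smooth, positive outside $P$, and given near $P$ by
\[h=y^4-2g(x)y^2+\kappa(x)g(x)^2,\qquad g(x)=e^{-1/x^2},\quad
\kappa(x)=3+\cos(1/x).\]
Then $h\ge(y^2-g)^2+g^2$, and $h_P=y^4$.

Suppose that \eqref{eq:blow} holds at points $x_N+iy_N$. Then $Ng(x_N)$ and
$\sqrt Ny_N$ are bounded, and we can assume that they converge to $a\ge0$ and
$b$. Since $g^{1/4}$ is Lipschitz, $Ng(x_N+X/\sqrt N)\to a$ locally uniformly in
$X$. If $a>0$, this forces $|x_N+X/\sqrt N|^{-1}=\sqrt{\log N}+o(1)$. All pairs
$(a,b)$ occur. Hence any infinite set along which $3+\cos\sqrt{\log N}$ converges
to a number $\kappa$ is admissible, and its limit symbols are the translates of
the $p^{a,\kappa}$, $a\ge0$. Theorem A and \eqref{eq:min} give \eqref{eq:osc}.

The same computation applies to $g=x^{2l}$, with $l\ge2$, and $\kappa=2$. It gives
$\mu(P)=\frac5{32}$ for the germ $y^4-2x^{2l}y^2+2x^{4l}$. For the germ
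$y^4+x^{4l}$, the limit symbols are the translates of $y^4+a^2$, so
$\mu(P)=\frac3{16}$. These two analytic germs have the same jet of order $2l+1$,
and $l$ is arbitrary.

\end{document}
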